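\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\LPF}{\mathit{LPF}}
\newcommand{\Add}{\mathtt{add}}
\newcommand{\hw}{\hat w}

\begin{document}

\title{Counting Antipower Factors in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
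\maketitle

\begin{abstract}
A word is a $k$-antipower if it splits into $k$ blocks of equal length, no two of which are equal.
Kociumaka, Radoszewski, Rytter, Straszy\'nski, Wale\'n, and Zuba counted the $k$-antipower fragments of a word of length $n$ in $\Oh(nk\log k)$ time, and its different $k$-antipower factors in $\Oh(nk^4\log k\log n)$ time.
We solve both problems in $\Oh(n\log k\,(\log\log k)^2)$ time, which is near-linear for every $k$.
The fragments, or the factors, can be reported with constant additional time for each.
We also count the $k$-antipower fragments for all $k$ together in $\Oh(n\log^3 n)$ time, and we answer antipower queries in $\Oh(\log n/\log\log n)$ time using $\Oh(n\log n)$ space.
The starting point is a representation of size $\Oh(n\log n)$ that describes the antipowers of all orders at once.
\end{abstract}

\section{Introduction}

A power repeats a single block, whereas an antipower never repeats one.
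Antipowers were defined by Fici, Restivo, Silva, and Zamboni~\cite{FRSZ}.
The first algorithms for finding them are due to Badkobeh, Fici, and Puglisi~\cite{BFP}, and Alamro et al.~\cite{ABBIP} studied the related antiperiods.

Let $k\ge2$ and $x=y_0\cdots y_{k-1}$, where all the \emph{blocks} $y_i$ have length $d\ge1$.
In the terminology of Kociumaka et al.~\cite{KRRSWZ}, the number $d$ is the \emph{base}, and $x$ is
\begin{itemize}
\item a \emph{$k$-antipower}, or $(k,d)$-antipower, if no two blocks are equal;
\item a \emph{weak $k$-power}, or weak $(k,d)$-power, otherwise.
\end{itemize}
We distinguish a \emph{fragment} $w[i\dd j]$ of a word $w$, which is specified by its position, from the \emph{factor} that it spells.
An \emph{antipower query} $(i,j,k)$ asks whether $w[i\dd j]$ is a $k$-antipower.
The best previous bounds that we know of are the following.

\begin{fact}[\cite{BFP}]
A word of length $n$ can have $\Theta(n^2/k)$ fragments that are $k$-antipowers. They can be listed in $\Oh(n^2/k)$ time.
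\end{fact}

\begin{fact}[\cite{KRRSWZ}]
For a word of length $n$:
\begin{enumerate}[label=(\alph*)]
\item the number $C$ of $k$-antipower fragments can be found in $\Oh(nk\log k)$ time, and the fragments themselves in $\Oh(nk\log k+C)$ time;
\item the different $k$-antipower factors can be counted in $\Oh(nk^4\log k\log n)$ time;
\item for each $r\in\{1,\ldots,n\}$, antipower queries take $\Oh(r)$ time with $\Oh(n^2/r)$ space and preprocessing time.
\end{enumerate}
\end{fact}

These counting bounds are near-linear only at the ends of the range of $k$.
For $k$ close to $\sqrt n$, neither algorithm guarantees to count the fragments in less than $n^{3/2}$ time.

\paragraph{Our results}
We work in the word RAM over the alphabet $\{1,\ldots,n^{\Oh(1)}\}$, and all algorithms are deterministic.
Our main result replaces the factor $k$ in $\Oh(nk\log k)$ by $(\log\log k)^2$.
We count the $k$-antipower fragments in
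\[\Oh(n\log k\,(\log\log k)^2)\]
time (Theorem~\ref{thm:count}) and report them in $\Oh(C)$ additional time (Theorem~\ref{thm:report}).
The same bounds hold for different factors (Theorem~\ref{thm:distinct}).

We obtain two further results that do not fix $k$.
Antipower queries can be answered in $\Oh(\log n/\log\log n)$ time with $\Oh(n\log n)$ space, or in $\Oh(\log n)$ time after $\Oh(n\log^2n)$-time preprocessing (Theorem~\ref{thm:query}).
The numbers of $k$-antipower fragments for all $k$ can be computed in $\Oh(n\log^3 n)$ total time (Theorem~\ref{thm:all}).

We do not reach linear time for unbounded $k$, and whether this is possible over an integer alphabet remains open.
If letters can only be compared, then $\Omega(n\log k)$ comparisons are necessary (Proposition~\ref{prop:lower}).
In that model, our algorithm is optimal up to the factor $(\log\log k)^2$ when $k=n^{\Omega(1)}$.

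From~\cite{KRRSWZ} we take the reduction of weak powers to interval chains and then to rectangles in a grid.
That paper derives chains from all pairs of equal blocks, through gapped repeats.
We mostly use only \emph{consecutive} equal blocks, and show that they form $\Oh(n\log n)$ groups over all bases.
This parallels the $\Oh(n\log n)$ bound on maximal closed substrings and closed repeats~\cite{BDFP,Kosolobov}.
Both rest on the smaller-half principle~\cite{Crochemore,ST}; pairs of heavy paths in two suffix trees also appear in~\cite{KRRSWZ}.
For long bases we sample fragments in the manner of Gawrychowski et al.~\cite{GIIKM}.
The last improvement comes from a concave potential function and an estimate on divisors.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} collects notation and tools.
Section~\ref{sec:simple} constructs the representation and derives an $\Oh(n\log^2n)$-time counting algorithm.
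Section~\ref{sec:counting} improves it in three steps.
Section~\ref{sec:report} treats reporting, queries, and counting for all $k$, and Section~\ref{sec:distinct} treats different factors.

\section{Preliminaries}\label{sec:prelim}

The input is $w=w[0]\cdots w[n-1]$, and $2\le k\le n$.
We write $[i\dd j]$ and $[i\dd j)$ for integer intervals.
Logarithms are binary, and inside $\Oh(\cdot)$ they are taken to be at least $1$.
Radix sort orders $M$ constant-size tuples of integers bounded by $n^{\Oh(1)}$ in $\Oh(n+M)$ time.

Let $\per(u)$ be the smallest period of $u$.
Two occurrences of $u$ are at least $\per(u)$ positions apart.
By the periodicity lemma, if $q$ and $q'$ are periods of $u$ and $q+q'\le|u|$, then so is $\gcd(q,q')$.
A \emph{run} is a fragment $\rho$ with $|\rho|\ge2\per(\rho)$ that cannot be extended by a letter on either side without losing this period.
Every fragment $u$ with $|u|\ge 2\per(u)$ lies in a unique run with period $\per(u)$.
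Different runs with periods $q,q'$ share fewer than $q+q'$ positions.

\begin{fact}[\cite{KK,BIINTT}]
The word $w$ has $\Oh(n)$ runs, and they can be computed in $\Oh(n)$ time.
\end{fact}

\begin{lemma}\label{lem:runs}
For every $t$, each of the following families has total length at most $4n$:
(a) the runs with period at most $t/4$ and length at least $t$;
(b) the runs with period $q\in[t\dd 2t)$ and length at least $4q$.
\end{lemma}
\begin{proof}
Two runs of one family overlap in less than $3/4$ of the length of either.
If we order them by starting positions, the first quarter of each run therefore precedes the next run.
\end{proof}

\begin{fact}[\cite{IPM}]\label{fct:ipm}
After $\Oh(n)$-time preprocessing, the longest common prefix or suffix of two fragments can be found in $\Oh(1)$ time.
The occurrences of a fragment $u$ in a fragment $v$ can be found, as arithmetic progressions, in $\Oh(1+|v|/|u|)$ time.
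\end{fact}

The next structure stores counters, so it allows repeated intervals.

\begin{fact}[{\cite[Sections 2 and 3]{KRRSWZ}}]\label{fct:tree}
After $\Oh(m)$-time initialization, subintervals of $[0\dd m)$ can be inserted and deleted in $\Oh(\log m)$ time each, so that the set $A$ of uncovered points can be counted in $\Oh(1)$ time and listed in $\Oh(1+|A|)$ time.
\end{fact}

Let $\hw$ be $w$ padded on each side with $3n$ new, pairwise different letters; the positions of $w$ keep their numbers.
Let $\occ(u)$ be the number of occurrences of $u$ in $\hw$.
Among the one-letter right extensions $uc$ of a factor $u$, fix one with the most occurrences and call it \emph{heavy}.
The others are \emph{light} and satisfy $\occ(uc)\le\occ(u)/2$.
Hence $\Oh(\log n)$ prefixes of any suffix of $\hw$ are light.
Heavy extensions partition the factors into \emph{heavy paths}~\cite{ST}, and a factor is determined by its length and its heavy path.
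The same definitions apply to left extensions.

The grid $\G_d$ has position $ad+r$, for $0\le r<d$, in row $a$ and column $r$.
We put $B_d(x)=\hw[x\dd x+d)$.
A \emph{$d$-link} is a pair $x<y$ of positions from $[0\dd n-d]$ in one column of $\G_d$ such that $B_d(x)=B_d(y)$ and no position between them in that column has this block.
Its \emph{length} is $y-x$.
Every position is an end of at most two $d$-links.

A \emph{bundle} is a triple $(d,p,I)$, where $p>0$ is a multiple of $d$, $I\subseteq[0\dd n-d-p]$ is a non-empty interval, and $B_d(x)=B_d(x+p)$ for all $x\in I$.
It is a \emph{link bundle} if $I$ is a maximal interval of positions $x$ for which $(x,x+p)$ is a $d$-link.
For $p<kd$, the \emph{chain} of a bundle is
\[\{x-ad \;:\; x\in I,\ 0\le a<k-p/d\}.\]
A weak $(k,d)$-power starts at every position of the chain that lies in $[0\dd n-kd]$.
A family of bundles with $p<kd$ \emph{represents} the weak $k$-powers if, conversely, every weak $(k,d)$-power fragment starts in the chain of one of its bundles with base $d$.
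If a fragment has two equal blocks, then some two of its blocks form a link. This gives the following.

\begin{observation}\label{obs:links}
The link bundles with $p<kd$ represent the weak $k$-powers.
\end{observation}

\section{Computing a compact representation of weak powers}\label{sec:simple}

Links and link bundles \emph{relative to} a set $X_d\subseteq[0\dd n-d]$ are defined as above, ignoring all positions outside $X_d$.
A \emph{segment} consists of a base $d$, an interval within one row of $\G_d$, and a label, which is a constant-size tuple of integers bounded by $n^{\Oh(1)}$.

\begin{lemma}\label{lem:sweep}
Suppose that $M$ segments are given, and that those with base $d$ partition a set $X_d$.
Suppose also that two positions of $X_d$ in one column have equal labels if and only if they have equal blocks.
For any $k\le n+1$, there are $\Oh(M)$ link bundles relative to the sets $X_d$ with $p<kd$, and they can be computed in $\Oh(n+M\log\log k)$ time.
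\end{lemma}
\begin{proof}
A link shorter than $kd$ lies within the rows $[ck\dd(c+2)k)$ for some $c$.
Copy each segment to the at most two such bands that contain it, and sort the endpoints by base, band, label, and column.
For each base, band, and label, sweep the columns, keeping the rows of the current segments in a van Emde Boas tree~\cite{vEB} over a universe of size $2k$.
The tree is empty after a sweep and is reused.

Each row in the tree remembers its successor and the column since which it has had that successor.
When the successor changes or the row is deleted, we output the corresponding bundle, if it is non-empty and has $p<kd$.
An insertion or deletion affects $\Oh(1)$ rows, so $\Oh(M)$ bundles are output.
Finally, we sort them and merge those with equal $d$ and $p$ whose intervals overlap or are adjacent.
\end{proof}

\begin{theorem}\label{thm:links}
A word of length $n$ has $\Oh(n\log n)$ link bundles over all bases. They can be computed in $\Oh(n\log n\log\log n)$ time.
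\end{theorem}
\begin{proof}
For each $d\le n$, split every row of $\G_d$ that meets $[0\dd n)$ into its first $\ceil{d/2}$ and last $\floor{d/2}$ positions.
There are $\Oh(n\log n)$ such half-rows in total.
The \emph{core} of a half-row $[x_1\dd x_2]$ is $\hw[x_2\dd x_1+d)$, and its \emph{hull} is $\hw[x_1\dd x_2+d)$.
The core is longer than $d/2$.

For $x\in[x_1\dd x_2]$, the block $B_d(x)$ is covered by $\hw[x\dd x_1+d)$ and $\hw[x_2\dd x+d)$.
Label $x$ with two heavy paths: that of the first word under left extensions, and that of the second word under right extensions.
The lengths of the two words depend only on $d$ and the column of $x$.
So, within a column, equal labels are equivalent to equal blocks.

Both words arise from the core by one-letter extensions inside the hull, and the heavy path changes only at a light extension.
Hence the label changes at most $2(\log\occ(\text{core})-\log\occ(\text{hull}))$ times along the half-row.
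To sum these quantities, let $g_z(t)=\log\occ(u)$, where $u$ consists of the letters of $\hw$ at distance at most $t$ from position $z$.
The function $g_z$ is non-increasing, with values between $0$ and $\log(7n)$.
For more than $d/4$ positions $z$ of the core, the word defining $g_z(d/8)$ lies inside the core and the word defining $g_z(d)$ contains the hull.
Averaging over them, we bound the number of changes in the half-row by
\[\frac8d\sum_{z\in\text{core}}\bigl(g_z(d/8)-g_z(d)\bigr).\]
For a fixed $d$, each position lies in at most two cores.
Grouping the bases into ranges $[2^i\dd2^{i+1})$, we see that the total number of changes is at most
\[16\sum_z\sum_d\frac{g_z(d/8)-g_z(d)}{d}
\;\le\;16\sum_z\sum_{i\ge0}\bigl(g_z(2^{i-3})-g_z(2^{i+1})\bigr)=\Oh(n\log n),\]
because the inner sum telescopes.
Thus the labelling consists of $\Oh(n\log n)$ segments.

To find them, build the suffix trees of $\hw$ and of its reverse~\cite{FFM}.
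For each suffix, list the lengths of its $\Oh(\log n)$ light prefixes together with their heavy paths; this takes $\Oh(n\log n)$ time.
For a half-row, locate the core in the two relevant lists by binary search in $\Oh(\log\log n)$ time, and then read off the segments in constant time each.
Clip the segments to $[0\dd n-d]$ and apply Lemma~\ref{lem:sweep} with $k=n+1$.
\end{proof}

The next lemma is a version of the geometric step of~\cite{KRRSWZ}.
We include a proof because we cannot afford to visit the empty parts of the grids.

\begin{lemma}\label{lem:area}
Suppose that $M$ objects are given. Each has a base $d\le n/k$ and is a chain of a bundle, an interval of positions, or a rectangle of height at most $k$ in $\G_d$.
Let $U_d$ be the set of positions in $[0\dd n-kd]$ that belong to no object with base $d$.
All the numbers $|U_d|$ can be computed in $\Oh(n+M\log k)$ time and $\Oh(n+M)$ space.
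The sets $U_d$ can be listed in $\Oh(\sum_d|U_d|)$ additional time.
\end{lemma}
\begin{proof}
The chain of $(d,p,I)$ is an interval if $|I|\ge d$.
Otherwise $I$ meets at most two rows, and the chain is a union of at most two rectangles of height $k-p/d$.
Discard negative positions.
For each $d$, add the interval of all positions greater than $n-kd$, and merge the intervals into disjoint ones.

Cut $\G_d$ into strips of $k$ rows, which cuts each rectangle into at most two.
Call a strip \emph{active} if it contains a rectangle; there are $\Oh(M)$ active strips.
The uncovered positions outside active strips form $\Oh(n+M)$ intervals, which a scan of the sorted data finds.

At most two intervals meet a given strip without lying inside it.
So intersecting the intervals with the active strips gives $\Oh(M)$ pieces, each a union of at most three rectangles.
Sort the vertical sides of all rectangles by base, strip, and column.
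Sweep each active strip using Fact~\ref{fct:tree} with $m=k$, reusing a single instance of the structure.
Between consecutive event columns the set of uncovered rows is fixed.
We multiply its size by the number of columns, or list it once and output the corresponding cells.
\end{proof}

Observation~\ref{obs:links}, Theorem~\ref{thm:links}, and Lemma~\ref{lem:area} already give a near-linear algorithm.

\begin{proposition}
The $k$-antipower fragments of a word of length $n$ can be counted in $\Oh(n\log^2n)$ time.
\end{proposition}

\section{Counting $k$-antipower fragments in $\Oh(n\log k\,(\log\log k)^2)$ time}\label{sec:counting}

We first reduce the number of bundles to $\Oh(n\log k)$.
Next we compress the bundles whose chains are tall into $\Oh(n)$ rectangles.
Finally we prove that only $\Oh(n(\log\log k)^2)$ bundles remain.
Bundles with $d>n/k$ are discarded throughout.

\subsection{First improvement: separating long and short bases}

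Let $K$ be the power of two with $4k^2\le K<8k^2$. A base is \emph{long} if $d\ge K$, and \emph{short} otherwise.

\begin{lemma}\label{lem:long}
The weak $k$-powers with long bases are represented by $\Oh(n)$ bundles, which can be computed in $\Oh(n\log k\log\log k)$ time.
\end{lemma}
\begin{proof}
Consider a weak $(k,d)$-power fragment with $d\ge K$ and with equal blocks at positions $x<y$.
We produce bundles for two cases separately.

\medskip\noindent\emph{Case 1: $\per(B_d(x))>k^2$.}
For every power of two $D\in[K\dd n]$ we treat the bases in $[D\dd2D)$ together.
Put $t=D/2$, and let $\R_t$ be the set of runs with period at most $t/4$ and length at least $t$.
By Lemma~\ref{lem:runs}(a), $|\R_t|\le4n/t$, so all these sets can be listed in $\Oh(n)$ time.
The following fragments of $w$ are \emph{anchors}:
\begin{enumerate}[label=(\Alph*)]
\item each $w[at\dd(a+1)t)$ that lies in no run of $\R_t$;
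\item for each run of $\R_t$, its first $t$ letters with the preceding letter, and its last $t$ letters with the following letter (when those letters exist);
\item for each run of $\R_t$ with period greater than $k^2$, its first $t$ letters.
\end{enumerate}
Anchors of types (A) and (B) have smallest period greater than $t/4$.
For type (B), a period of at most $t/4$ would be a multiple of the period of the run, by the periodicity lemma, and the run would extend.

For each anchor $u$, use Fact~\ref{fct:ipm} to list its other occurrences at distance $p<2kD$, on either side.
Extend the anchor and each such occurrence in both directions as long as they match, obtaining $w[i\dd i+\ell)=w[i+p\dd i+p+\ell)$.
For each $j\in[1\dd k)$ such that $d=p/j$ is an integer in $[D\dd2D)$ and $d\le\ell$, output the bundle $(d,p,[i\dd i+\ell-d])$.

An anchor $u$ costs $\Oh(k^2D/\per(u))$ time.
Types (A) and (B) thus cost $\Oh(nk^2/D)$ for a given $D$, and $\Oh(n)$ in total.
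The anchors of type (C) from a run of length $L$ and period $q$ cost $\Oh(k^2L/q)$ in total, as $D\le2L$.
By Lemma~\ref{lem:runs}(b), applied to the period ranges $[2^ik^2\dd2^{i+1}k^2)$, the sum of $L/q$ over these runs is $\Oh(n/k^2)$.
Hence the time, and also the number of bundles, is $\Oh(n)$.

For correctness, extend the equal blocks at $x$ and $y$ maximally to two occurrences of a word $v$; then $|v|\ge2t$ and $\per(v)>k^2$.
It suffices to find an anchor in one of these occurrences.
If $\per(v)\le t/4$, both lie in runs of $\R_t$ with period $\per(v)$.
They cannot be extended to the left together, so one of them starts its run and contains an anchor of type (C).
If $\per(v)>t/4$, take a fragment $w[at\dd(a+1)t)$ inside the first occurrence.
Either it is an anchor of type (A), or it lies in a run of $\R_t$.
Such a run cannot contain the whole occurrence, which therefore contains an anchor of type (B).

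\medskip\noindent\emph{Case 2: $\per(B_d(x))\le k^2$.}
Consider the runs with period at most $k^2$ and length at least $K$.
Their total length is at most $4n$ by Lemma~\ref{lem:runs}(a).
For such a run $\rho=w[b\dd e)$ with period $q$, and for $d\in[K\dd|\rho|]$, let $X_{\rho,d}=[b\dd e-d]$.
There are $\Oh(n)$ pairs $(\rho,d)$.
For a fixed $d$ the intervals $X_{\rho,d}$ are disjoint, and each of $x,y$ lies in one of them.

If $x,y\in X_{\rho,d}$, then both $q$ and $d$ divide $y-x$, so $p=\mathrm{lcm}(q,d)\le y-x$.
It thus suffices to output $(d,p,[b\dd e-d-p])$ whenever $p<kd$ and the interval is non-empty.
This takes $\Oh(\log k)$ time per pair $(\rho,d)$.

Otherwise $x$ is among the last $kd$ positions of its interval, and $y$ is among the first $kd$ positions of its interval.
Call the first $kd$ and the last $kd$ positions of $X_{\rho,d}$ its \emph{margins}; if $|X_{\rho,d}|\le2kd$, the whole interval is a single margin.
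Let $X_d$ be the union of the margins with base $d$.
There is a link relative to $X_d$ from $x$ to a position not exceeding $y$.
So it suffices to output the link bundles relative to the sets $X_d$ with $p<kd$.

For each run $\rho$, find a position $o_\rho$ in it where the lexicographically least rotation of its length-$q$ prefix starts~\cite{Duval}.
Sort these rotations and give equal identifiers to equal ones. This takes $\Oh(n)$ time in total.
Cut the margins into rows, and label the part in row $a$ with the identifier and the number $(ad-o_\rho)\bmod q$.
Within a column, equal labels are equivalent to equal blocks.
A run of length $L$ gives $\sum_{d\le L}\Oh(\min(k,L/d))=\Oh(L\log k)$ segments.
Lemma~\ref{lem:sweep} therefore runs in $\Oh(n\log k\log\log k)$ time.

To count the resulting bundles, let $(x',y')$ be the last link of one of them.
If neither $x'$ nor $y'$ ends its margin, then $B_d(x'+1)=B_d(y'+1)$ by periodicity.
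By maximality there is a link $(x'+1,z+1)$ with $x'<z<y'$.
Position $z+1$ must begin its margin, since otherwise $z\in X_d$ and $B_d(z)=B_d(x')$, again by periodicity.
So each margin is charged for at most three bundles, and there are $\Oh(n)$ margins.
\end{proof}

For short bases, let $m=kK$ and consider the \emph{local words} $w[cm\dd(c+2)m)$, $c=0,1,\ldots$, truncated at the end of $w$.
Each has length $\Oh(k^3)$, and their total length is at most $2n$.
Every fragment of length $kd$ with $d<K$ lies in one of them.
We replace the letters of each local word by their ranks, apply Theorem~\ref{thm:links} to it, and keep the link bundles with $d<K$ and $p<kd$.
Translated to positions of $w$, these are the \emph{local bundles}.
Observation~\ref{obs:links} gives the following.

\begin{lemma}\label{lem:short}
There are $\Oh(n\log k)$ local bundles. They represent the weak $k$-powers with short bases and can be computed in $\Oh(n\log k\log\log k)$ time.
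\end{lemma}

\subsection{Second improvement: compressing tall chains}

Call a bundle $(d,p,I)$ \emph{tall} if $d<k$ and $p<kd/2$.

\begin{lemma}\label{lem:tall}
In $\Oh(n\log k)$ time, the chains of the tall local bundles can be replaced by $\Oh(n)$ rectangles of height at most $k$ that cover the same non-negative positions in each grid.
\end{lemma}
\begin{proof}
Cut the intervals of the bundles at row boundaries.
In one local word, the link bundles with a given base have disjoint intervals, so this leaves $\Oh(n\log k)$ pieces in total.
The chain of a piece is a rectangle of height $k-p/d$, which is strictly between $k/2$ and $k$.

Cut $\G_d$ into strips of $\ceil{k/2}$ rows.
A rectangle meets at most three strips, and in each of them it reaches the top or the bottom row.
Thus the covered part of each column of a strip is a prefix together with a suffix, and $2d$ rectangles describe the whole strip.

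To compute the longest covered prefixes, use a table indexed by the ranges of columns whose lengths are powers of two.
Each rectangle that reaches the top updates, with its height in the strip, the maxima of two such ranges whose union is its range of columns.
Then we push the maxima from longer ranges to their halves.
Suffixes are symmetric.
The cost is $\Oh(1)$ per rectangle and $\Oh(d\log k)$ per strip.
Each of the fewer than $k$ bases has $\Oh(n/(kd))$ strips, which gives both bounds.
\end{proof}

\subsection{Third improvement: bounding the remaining bundles}

This step concerns only the analysis.
Informally, a block with many occurrences nearby must repeat early in most columns, so few of its occurrences have long links.
A block with few occurrences nearby has a link only if $d$ divides one of a few distances, and the following lemma shows that this is rare.

\begin{lemma}\label{lem:div}
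For $n\ge4$ there is a positive integer $\lambda=\Oh((\log\log n)^2)$ with the following property.
If $D\le n$ and $P\subseteq[1\dd n]$ has at most $2D/2^\lambda$ elements, then $\Oh(D/\log n)$ integers in $[D\dd2D)$ divide some element of $P$.
\end{lemma}
\begin{proof}
The integers below $2D$ have $\Oh(D\log n)$ divisors in total, so $\Oh(D/\log n)$ of them have more than $\log^2n$ divisors.
Each of the others is a product of at most $s=2\log\log n$ prime powers.
A number $p\le n$ is divisible by at most $\log n$ prime powers, so it has at most $(1+\log n)^s$ divisors of this form.
Take $\lambda=\ceil{s\log(1+\log n)+\log\log n}$. Then $|P|(1+\log n)^s\le 2D/\log n$.
\end{proof}

\begin{lemma}\label{lem:few}
For every $k\ge2$, a word of length $n$ has $\Oh(n(\log\log n)^2)$ link bundles with $p<kd$ that are not tall. The implied constant does not depend on $k$.
\end{lemma}
\begin{proof}
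We may assume $n\ge4$. Let $\lambda$ be as in Lemma~\ref{lem:div}.

\medskip\noindent\emph{From bundles to breaks.}
A \emph{right break} is a $d$-link $(x,y)$ shorter than $kd$ with $\hw[x+d]\ne\hw[y+d]$.
The \emph{extension} of its end $z\in\{x,y\}$ is the fragment $\hw[z\dd z+d]$.
A \emph{left break} is defined in the same way with $\hw[x-1]\ne\hw[y-1]$ and extensions $\hw[z-1\dd z+d)$.
An occurrence of a word at position $z$ is \emph{isolated} if the word occurs at none of the positions $z+jd$ with $0<j<k/2$, or at none of the positions $z-jd$ with $0<j<k/2$.
A break is \emph{essential} if $d\ge k$ or the extension of one of its ends is isolated.

Let $(x,y)$ be the last link of a bundle that we are counting.
Either $d\ge k$, or $y-x\ge kd/2$ and so $\hw[x\dd x+d]$ is isolated.
If $\hw[x+d]\ne\hw[y+d]$, then $(x,y)$ is an essential right break.
Otherwise $B_d(x+1)=B_d(y+1)$, and by maximality there is a link $(x+1,z+1)$ with $x<z<y$.
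Here $w[x]\ne w[z]$, since $B_d(x)\ne B_d(z)$.
So $(x+1,z+1)$ is an essential left break.
The break and its type determine the bundle.
Reversing the word exchanges the two types, so it is enough to count essential right breaks, which we now simply call breaks.

\medskip\noindent\emph{Marking an end.}
A \emph{scale} is a power of two $D\le n$, and a break has scale $D$ if $d\in[D\dd2D)$.
Say that position $e$ is \emph{$\delta$-light} if $\hw[e-\delta\dd e]$ is a light right extension.
There are $\Oh(n\log n)$ such pairs $(e,\delta)$.
For each scale, choose the integer $\delta$ with $D/2<\delta\le D$ that has the fewest $\delta$-light positions, and let $\Lambda_D$ be the set of these positions.
The ranges of $\delta$ are disjoint, so
\begin{equation}\label{eq:light}
\sum_D D\,|\Lambda_D|=\Oh(n\log n).
\end{equation}
For a break $(x,y)$ of scale $D$, positions $x+d$ and $y+d$ hold different letters and are preceded by the same $D$ letters.
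Hence one of them, say $e$, belongs to $\Lambda_D$. We \emph{mark} the end $e-d$ and put
\[Y(e,d)=\{e'\ne e\;:\;|e'-e|<2kD,\ \hw[e'-d\dd e')=\hw[e-d\dd e)\}.\]
The break is \emph{sparse} if $|Y(e,d)|\le2D/2^\lambda$, and \emph{dense} otherwise.

\medskip\noindent\emph{Sparse breaks.}
Fix $D$ and $e\in\Lambda_D$, and let $d_0$ be the smallest base of a sparse break of scale $D$ with this $e$.
If such a break has base $d$, its other end gives an element $e'\in Y(e,d)\subseteq Y(e,d_0)$ with $d\mid e'-e$.
Apply Lemma~\ref{lem:div} to $P=\{|e'-e|:e'\in Y(e,d_0)\}$.
There are $\Oh(D/\log n)$ possible bases, each with at most two breaks.
By~\eqref{eq:light}, there are $\Oh(n)$ sparse breaks in total.

\medskip\noindent\emph{Dense breaks.}
We use the standard pair of shifted partitions.
Let $D_{\max}$ be the largest scale and $\sigma\in\{0,5kD_{\max}\}$.
The \emph{windows} of scale $D$ in family $\sigma$ are the intervals $[\sigma+15kDi\dd\sigma+15kD(i+1))$ for integers $i$.
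In either family, a window of scale $2D$ is the union of two windows of scale $D$.
At each scale, the boundaries of the two families are at least $5kD$ apart, since $3$ does not divide $D_{\max}/D$.
So we can assign every dense break of scale $D$ to a window of that scale which contains all positions at distance less than $2kD$ from its marked end.
In particular, the window contains both ends.
From now on we fix one family.

Let $c_W(u)$ be the number of occurrences of $u$ in $\hw$ that start in $W\cap[0\dd n)$.
Define
\[\varphi_D(c)=\sum_{i=0}^{\lambda}\min(c,D/2^i),\qquad
\Psi(D,\ell)=\sum_{W\text{ of scale }D}\ \sum_{|u|=\ell}\varphi_D(c_W(u))\quad(\ell\le 2n).\]
Then $0\le\Psi(D,\ell)\le(\lambda+1)n$.
Moreover $\Psi(D,\ell)\le\Psi(2D,\ell)$, because $\min(a,\theta)+\min(b,\theta)\le\min(a+b,2\theta)$.

Fix a window $W$ of scale $D$ and a word $u$ of length $d\in[D\dd2D)$.
Put $c=c_W(u)$, and let $c_1\ge c_2\ge\cdots$ be the values of $c_W$ on the one-letter right extensions of $u$.
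Thus $c=\sum_jc_j$. Put $S=\sum_{j\ge2}\min(c_j,D)$.

\begin{claim}\label{cl:breaks}
There are $\Oh(S)$ breaks with block $u$ and both ends in $W$.
\end{claim}
\begin{proof}
Every such break has an end whose extension has index $j\ge2$, and each position is an end of at most two breaks.

Suppose that $d\ge k$.
At most one extension of $u$ has a period of at most $d/2$: by the periodicity lemma, any two such periods predict the same last letter.
Every other extension has $\Oh(|W|/d)=\Oh(k)=\Oh(D)$ occurrences in $W$.
Hence $c_j=\Oh(D)$ for all $j\ge2$, and the number of breaks is at most $2\sum_{j\ge2}c_j=\Oh(S)$.

Suppose that $d<k$.
Two occurrences of a word in one column that are isolated on the same side are at least $kd/2$ apart.
So every word has $\Oh(1)$ isolated occurrences per column in $W$, and $\Oh(D)$ in all.
For $j\ge2$, the number of breaks with an isolated extension of index $j$ is thus $\Oh(\min(c_j,D))$.
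Each remaining break has an isolated extension of index $1$ and another extension of index at least $2$.
There are $\Oh(\min(D,\sum_{j\ge2}c_j))=\Oh(S)$ of these.
\end{proof}

\begin{claim}\label{cl:gain}
The gain $\sum_j\varphi_D(c_j)-\varphi_D(c)$ is non-negative. It is at least $S/2$ if some dense break with block $u$ is assigned to $W$.
\end{claim}
\begin{proof}
The gain is the sum, over the thresholds $\theta=D/2^i$, of the non-negative terms $\sum_j\min(c_j,\theta)-\min(c,\theta)$.
If a dense break is assigned, then $c>2D/2^\lambda$, so there is a largest threshold $\theta\le c/2$.
If $c_1<\theta$, its term equals $c-\theta\ge c/2\ge S/2$.
Otherwise its term equals $\sum_{j\ge2}\min(c_j,\theta)$.
For $\theta=D$ this is $S$.
For $\theta<D$ we have $2\theta>c/2\ge c_j$ for all $j\ge2$, so the term is at least $\frac12\sum_{j\ge2}c_j\ge S/2$.
\end{proof}

For a fixed $d$, the gains over all $W$ and $u$ add up to $\Psi(D,d+1)-\Psi(D,d)$.
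By the two claims, $\Oh(\Psi(D,2D)-\Psi(D,D))$ dense breaks of scale $D$ are assigned to the family.
Since $\Psi(D,2D)\le\Psi(2D,2D)$ for $D<D_{\max}$, these differences sum over all scales to at most $(\lambda+1)n$.
Hence the two families together receive $\Oh(\lambda n)$ dense breaks, which completes the proof.
\end{proof}

\begin{theorem}\label{thm:count}
The $k$-antipower fragments of a word of length $n$ can be counted in $\Oh(n\log k\,(\log\log k)^2)$ time and $\Oh(n\log k)$ space.
\end{theorem}
\begin{proof}
Compute the bundles of Lemmas~\ref{lem:long} and~\ref{lem:short}, and replace the tall local bundles by the rectangles of Lemma~\ref{lem:tall}.
The local words have length $\Oh(k^3)$ each and $\Oh(n)$ in total.
Applying Lemma~\ref{lem:few} to each of them shows that $\Oh(n(\log\log k)^2)$ local bundles remain.
We now invoke Lemma~\ref{lem:area} with $M=\Oh(n(\log\log k)^2)$.
The set $U_d$ consists exactly of the starting positions of $(k,d)$-antipowers, so the answer is $\sum_d|U_d|$.
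\end{proof}

The factor $\log k$ is necessary if letters can only be compared.
The argument is the classical one for element distinctness.

\begin{proposition}\label{prop:lower}
Over a general ordered alphabet, counting $k$-antipower fragments requires $\Omega(n\log k)$ comparisons in the worst case.
\end{proposition}
\begin{proof}
Consider the words in which, for each $c<\floor{n/k}$, the piece $w[ck\dd(c+1)k)$ is a permutation of $[ck\dd(c+1)k)$, and $w[i]=i$ elsewhere.
Every fragment whose length is divisible by $k$ is a $k$-antipower.
An algorithm must compare every two letters of a piece that have consecutive values.
Otherwise we could make them equal, which changes no outcome of a comparison but decreases the answer.
These comparisons determine the word, so the decision tree has at least $(k!)^{\floor{n/k}}$ leaves.
\end{proof}

For $k=n^{\Omega(1)}$ we can sort the letters within the time of Theorem~\ref{thm:count}.
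In this range the theorem therefore holds over ordered alphabets, where it is optimal up to the factor $(\log\log k)^2$.

\section{Reporting antipowers and answering antipower queries}\label{sec:report}

Listing the sets $U_d$ in the proof of Theorem~\ref{thm:count} gives an output-sensitive algorithm.

\begin{theorem}\label{thm:report}
The $k$-antipower fragments of a word of length $n$ can be reported in $\Oh(n\log k\,(\log\log k)^2+C)$ time, where $C$ is their number.
\end{theorem}

The remaining results of this section use the fact that link bundles do not depend on $k$.
Fix a base $d$ and put $m=\floor{n/d}$.
For a column $r$, define an array $A_r[0\dd m]$ as follows, where $x=ad+r$:
\[A_r[a]=\begin{cases}
a&\text{if }x>n-d,\\
a+p/d&\text{if }(x,x+p)\text{ is a $d$-link},\\
m&\text{otherwise}.
\end{cases}\]
We have $a\le A_r[a]\le m$, and the block in row $m$ never fits in $w$. The definition of a link gives the following.

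\begin{observation}\label{obs:min}
For $s\in[0\dd m]$, a $(k,d)$-antipower fragment of $w$ starts at position $sd+r$ if and only if $\min_{a\ge s}A_r[a]-s\ge k$.
\end{observation}

The entries $A_r[a]$ and $A_{r+1}[a]$ can differ only if the interval of a link bundle ends at $x$ or begins at $x+1$, or if $x=n-d$.
By Theorem~\ref{thm:links}, the arrays $A_0$ and the changes from each column to the next have total size $\Oh(n\log n)$ over all bases.
They can be listed, in order, in $\Oh(n\log n\log\log n)$ time.

\begin{theorem}\label{thm:query}
For a word of length $n$, antipower queries can be answered
\begin{enumerate}[label=(\alph*)]
\item in $\Oh(\log n)$ time, by a data structure constructed in $\Oh(n\log^2n)$ time and space;
\item in $\Oh(\log n/\log\log n)$ time, by a data structure of size $\Oh(n\log n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $k$ does not divide the length of the fragment, the answer is no.
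Otherwise the query determines $d$, $r$, and $s$, and we need $\min_{a\ge s}A_r[a]$.

(a) For each $d$, store $A_0$ in a balanced tree of range minima, and apply the changes with path copying~\cite{DSST}.
Each change costs $\Oh(\log n)$ time and space.
A query finds the version for column $r$ by binary search and computes a suffix minimum in it.

(b) For each row $a$ and each maximal range of columns $J$ on which $A_r[a]$ is constant, create the rectangle $J\times[0\dd a]$ with weight $m-A_r[a]$.
There are $\Oh(n\log n)$ rectangles over all bases.
We need the heaviest rectangle with base $d$ that contains $(r,s)$.
Chan, Nekrich, Rahul, and Tsakalidis~\cite{CNRT} store $M$ weighted rectangles in $\Oh(M)$ space and answer such a query (top-$1$ rectangle stabbing) in $\Oh(1+\log_\omega M)$ time, where $\omega\ge\log n$ is the word size.
The query point is mapped to rank space within the same time by fusion trees~\cite{FW}.
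\end{proof}

The next proof adapts the tree of Overmars and van Leeuwen~\cite{OvL} for dynamic maxima.

\begin{theorem}\label{thm:all}
The numbers of $k$-antipower fragments in a word of length $n$, for all $k\in[2\dd n]$, can be computed in $\Oh(n\log^3n)$ total time.
\end{theorem}
\begin{proof}
By Observation~\ref{obs:min}, it suffices to compute the histogram of the values $\min_{a\ge s}A_r[a]-s$ over all $d,r,s$, and to take its suffix sums.
We store the histogram as a difference array, so adding a constant on an interval takes $\Oh(1)$ time.

Fix $d$ and sweep the columns, keeping the current array $A$ in a balanced binary tree.
Identify a node $v$ with its range of indices, and store in it the minimum $\mu(v)$ of $A$ on that range.
Let $H(v,c)$ be the multiset of the numbers
\[\min\bigl(c,\ \min\{A[a]:a\in v,\ a\ge s\}\bigr)-s,\qquad s\in v.\]
The current column contributes $H(\mathit{root},m)$.
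If $v$ has left child $v'$ and right child $v''$, then
\[H(v,c)=\begin{cases}
H(v',c)\uplus\{c-s:s\in v''\}&\text{if }c\le\mu(v''),\\
H(v',\mu(v''))\uplus H(v'',c)&\text{otherwise}.
\end{cases}\]
The procedure $\Add(v,c,h)$ accounts for $h$ copies of $H(v,c)$.
At a leaf it updates the histogram directly.
In the first case above, it adds $h$ on an interval of the histogram and recurses into $v'$.
In the second case, it adds $h$ to the \emph{debt} of $v$ and recurses into $v''$.
It takes $\Oh(\log n)$ time.

A unit of debt at $v$ stands for one copy of $H(v',\mu(v''))$, which depends only on the entries below $v$.
To \emph{settle} a debt $h$ at $v$, we reset it and call $\Add(v',\mu(v''),h)$. This creates debts only strictly below $v$.

For each maximal range of $h$ columns with the same array, we call $\Add(\mathit{root},m,h)$.
Before changing an entry, we settle its ancestors from the top down, in $\Oh(\log^2n)$ time.
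The change then affects no remaining debt.
After the last column we settle all nodes from the top down.
Over all bases there are $\Oh(n\log n)$ changes and $\Oh(n\log n)$ nodes, which gives the bound.
\end{proof}

\section{Counting different $k$-antipower factors}\label{sec:distinct}

We count each factor at its leftmost occurrence.
Let $\LPF[i]$ be the length of the longest prefix of $w[i\dd n)$ that also starts at an earlier position, with $\LPF[0]=\LPF[n]=0$.
This array can be computed in $\Oh(n)$ time~\cite{CI}; Bannai, Inenaga, and K\"oppl~\cite{BIK} used it to select the leftmost occurrences of squares.
A fragment $w[i\dd i+kd)$ is a leftmost occurrence if and only if $i$ does not belong to
\[Z_d=\{i:\LPF[i]\ge kd\}.\]

\begin{lemma}\label{lem:lpf}
The sets $Z_d$, over all $d\ge1$, consist of $\Oh(n)$ intervals in total, which can be computed in $\Oh(n)$ time.
\end{lemma}
\begin{proof}
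We have $\LPF[i+1]\ge\LPF[i]-1$, and the array begins and ends with $0$.
Hence $\sum_i|\LPF[i+1]-\LPF[i]|\le2n$.
An interval of $Z_d$ has a boundary between $i$ and $i+1$ exactly when $kd$ exceeds one of $\LPF[i],\LPF[i+1]$ but not the other.
A single scan therefore lists all the boundaries, and there are at most $2n$ of them.
\end{proof}

\begin{theorem}\label{thm:distinct}
The different $k$-antipower factors of a word of length $n$ can be counted in $\Oh(n\log k\,(\log\log k)^2)$ time.
Their leftmost occurrences can be reported in additional time proportional to their number.
\end{theorem}
\begin{proof}
Run the algorithm of Theorem~\ref{thm:count}, adding the $\Oh(n)$ intervals of Lemma~\ref{lem:lpf} to the objects given to Lemma~\ref{lem:area}.
Now $U_d$ consists of the starting positions of the leftmost occurrences of $(k,d)$-antipowers.
Each $k$-antipower factor is thus counted, or reported, exactly once.
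\end{proof}

\end{document}
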